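\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\newtheorem{framelem}[thm]{Frame Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{sketch}[thm]{Sketch}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\Un}{\mathrm U}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
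\DeclareMathOperator{\rad}{rad}

\title{\large\textbf{GENERICALLY TRIVIAL TORSORS OVER\\ COHERENT REGULAR LOCAL RINGS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Grothendieck--Serre conjecture on generically trivial torsors has a non-noetherian counterpart, which is known for valuation rings and expected for smooth algebras over them. All these rings are regular in the homological sense. We show that homological regularity is not enough. We construct a coherent local unique factorisation domain of weak dimension two, containing its real closed residue field $k$, whose fraction field trivialises every $k$-torsor under every simply connected semisimple $k$-group. We deduce that a split reductive group satisfies the Grothendieck--Serre statement over all coherent regular local domains if and only if its root system has only components of types $A$ and $C$. We also determine which simply connected smooth projective $k$-varieties violate the Lang--Nishimura lemma in weak dimension two. The construction combines the Kempf--Ness theorem with the flatness of principal bundles over $\RP^3$.
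\end{abstract}

\tableofcontents

\section{The Grothendieck--Serre question for homologically regular rings.}

Grothendieck and Serre conjectured that a torsor under a reductive group scheme over a regular local ring is trivial as soon as it is trivial over the fraction field. Česnavičius proposed the same statement for semilocal rings of smooth schemes over a valuation ring (see \cite[Conjecture~1.1]{Kun25}), and this is motivated by viewing such rings as non-noetherian regular rings.

That point of view has a precise meaning. A ring is \emph{coherent} if its finitely generated ideals are finitely presented. A coherent ring is \emph{regular} if its finitely presented modules have finite projective dimension \cite{Ber71,Gla89}. Noetherian regular local rings are coherent regular, and so are the local rings of smooth schemes over valuation rings \cite[\S11.4]{GR}. The two conjectures therefore have an obvious common generalisation, which is the subject of this article.

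\begin{quest}\label{q}
Let $R$ be a coherent regular local domain and let $G$ be a reductive $R$-group scheme. Is it true that
\[
\ker\bigl(H^1(R,G)\to H^1(\Frac R,G)\bigr)=\{\ast\}\ ?
\]
\end{quest}

\begin{rem}
For noetherian $R$, the answer is positive if $R$ contains a field, by Fedorov and Panin \cite{FP15,Pan20}. Liu \cite{Liu26} has extended this to all unramified $R$, following \cite{Ces22,CF23}. For quasi-split groups in dimension two, see Guo \cite{Guo26}. In the non-noetherian direction, Guo \cite{Guo24} gave a positive answer for all valuation rings, that is, for all local rings of weak dimension $\leqslant1$. For smooth algebras over Prüfer rings, Guo and Liu treated quasi-split and constant groups \cite{GL23a,GL23b}, and Kundu \cite{Kun25} treated totally isotropic groups over bases of Krull dimension one.
\end{rem}

We show that the answer becomes negative at the first step beyond valuation rings. Throughout, $k$ is the field of real algebraic numbers. A \emph{sphere} in a $k$-variety $X$ is a continuous map
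\[
s\colon S^3\to X(\CC)\qquad\text{such that}\qquad s(-v)=\overline{s(v)}\quad\text{for all }v\in S^3.
\]
A real point gives a constant sphere. The quadric $x_0^2+\dots+x_4^2=0$ has no real point, but it has the sphere $v\mapsto(1:iv_1:\dots:iv_4)$.

\begin{thm}\label{main}
There is a countable local $k$-algebra $A$ with residue field $k$ and with the following properties.
\begin{enumerate}[\upshape(i)]
\item The ring $A$ is a coherent unique factorisation domain of weak dimension $2$. In particular, it is regular.
\item The function field of every smooth $k$-variety that has a sphere embeds over $k$ into $K=\Frac A$. In particular, $-1$ is a sum of four squares in $K$.
\item For every simply connected semisimple $k$-group $G$, every $G$-torsor over $k$ becomes trivial over $K$.
\end{enumerate}
\end{thm}

A nontrivial torsor over $k$ stays nontrivial over $A$, as one sees at the residue field. So Question~\ref{q} has a negative answer for every simply connected semisimple $k$-group that has a nontrivial torsor. The henselisation of $A$ is a counterexample as well (Lemma~\ref{wdim}). For split groups we answer the question completely.

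\begin{thm}\label{split}
For a split reductive group scheme $G$ over $\Z$, the following are equivalent.
\begin{enumerate}[\upshape(a)]
\item Generically trivial $G$-torsors over every coherent regular local domain are trivial.
\item Generically trivial $G$-torsors over the ring $A$ of Theorem~\ref{main} are trivial.
\item Every irreducible component of the root system of $G$ is of type $A_n$ or $C_n$.
\end{enumerate}
\end{thm}

Here $B_2=C_2$ and $D_3=A_3$. Split groups are constant, quasi-split and totally isotropic. Thus none of the theorems of \cite{Guo24,GL23a,GL23b,Kun25} extends from Prüfer bases to all coherent bases of weak dimension two, even in relative dimension zero.

For a noetherian regular local ring, the Lang--Nishimura lemma says that a proper scheme with a point over the fraction field has a point over the residue field. The next theorem identifies what replaces it in weak dimension two, and explains the appearance of $S^3$.

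\begin{thm}\label{LN}
For a smooth projective $k$-variety $X$ such that $X(\CC)$ is simply connected, the following are equivalent.
\begin{enumerate}[\upshape(a)]
\item $X$ has a sphere.
\item $X$ has a point over the field $K$ of Theorem~\ref{main}.
\item $X$ has a point over the fraction field of some coherent local $k$-algebra that is a domain of weak dimension $\leqslant2$ with residue field $k$.
\end{enumerate}
\end{thm}

We know of no earlier counterexample to Question~\ref{q}. Our results neither contradict nor settle the open cases of the two conjectures above. They show that a proof must use more than the existence of finite free resolutions and unique factorisation. Our construction needs a real residue field, and we do not know whether there is a stably coherent counterexample.

We build $A$ from rings of functions on quasi-affine varieties. These varieties need not have real points, so the closed point of $\Spec A$ is recorded by a character.

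\begin{defn}\label{adm}
An \emph{admissible pair} $(U,\chi)$ consists of a smooth quasi-affine $k$-variety $U$ and a $k$-algebra homomorphism $\chi\colon\OO(U)\to k$ with the following property. For every finite set $F\subset\OO(U)$ and every $\varepsilon>0$, there is a sphere $s$ in $U$ such that
\[
|f(s(v))-\chi(f)|<\varepsilon\qquad\text{for all }f\in F\text{ and }v\in S^3.
\]
\end{defn}

The following statement, proved in \S\ref{s2}, is the geometric core of the article.

\begin{framelem}\label{frame}
For
\begin{itemize}
\item[$\circ$] an admissible pair $(U,\chi)$,
\item[$\circ$] a vector bundle $\mathscr M$ of rank $r\geqslant1$ on $U$, and
\item[$\circ$] its frame bundle $\pi\colon P=\underline{\mathrm{Isom}}(\OO_U^r,\mathscr M)\to U$;
\end{itemize}
the character $\chi$ extends to a character $\chi'\colon\OO(P)\to k$ such that $(P,\chi')$ is admissible.
\end{framelem}

It is easy to make a module free by passing to its frame bundle. The difficulty is to keep the residue field real. Over $\chi$ there lies a unique closed $\GL_r$-orbit in $\Spec\OO(P)$, and we must find a real point on it, near which there are again spheres.

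Several ingredients come from elsewhere. Dai, Lam and Peng \cite{DLP80} used equivariant spheres to study sums of squares. The closed orbit, for algebras that need not be finitely generated, occurs in work of Magid \cite{Mag87} and O'Sullivan \cite{OS10}. The use of minimal vectors to control the topology of a quotient goes back to Kempf--Ness \cite{KN79} and Neeman \cite{Nee85}. The infinite tower is modelled on the generic splitting towers of the theory of quadratic forms.

\begin{sketch}[of the proof of Theorem~\ref{main}]~
\begin{enumerate}[(1)]
\item If a smooth projective variety has a sphere, then its punctured cone, with evaluation at the vertex, is an admissible pair. Admissibility survives products. It also survives the removal of a closed subset of codimension $\geqslant2$, because $\dim S^3<4$ (Lemma~\ref{ops}).
\item A sphere close to $\chi$ gives a principal bundle over $\RP^3$, whose structure group is a compact stabiliser of a point of the closed orbit. This bundle is flat (Lemma~\ref{flat}). Its holonomy provides the real point, and a horizontal lift provides the new sphere. This proves Frame Lemma~\ref{frame}.
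\item We iterate these operations so that every reflexive sheaf eventually becomes free. In the union of the rings of functions, every matrix has a free kernel (Theorem~\ref{tower}). We localise at the kernel of the resulting character.
\end{enumerate}
\end{sketch}

\subsection*{Notations and conventions}
\begin{itemize}
\item[$\circ$] A \emph{$k$-variety} is a geometrically integral quasi-projective $k$-scheme $X$. We write $\OO(X)$ for its ring of global functions, which need not be noetherian. The set $X(\CC)$ carries the classical topology and the complex conjugation $c$.
\item[$\circ$] We put $\Gamma_r=\Un(r)\rtimes\{1,c\}$, where $cuc=\bar u$. An action of $\GL_r$ on $X$ over $k$ induces an action of $\Gamma_r$ on $X(\CC)$. In \S\ref{s2}, all groups act on the left.
\item[$\circ$] The \emph{weak dimension} of a ring is the supremum of the flat dimensions of its modules.
\end{itemize}

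\section{Equivariant spheres in frame bundles.}\label{s2}

This section proves Frame Lemma~\ref{frame}. We first treat the topology of bundles over $\RP^3$, then the closed orbit, and finally combine the two by means of minimal vectors. Note that a sphere in $X$ is the same as a continuous section of the bundle
\begin{equation}\label{borel}
\bigl(S^3\times X(\CC)\bigr)/(\Z/2)\longrightarrow\RP^3 .
\end{equation}

\begin{lem}\label{flat}
Let $L$ be a compact Lie group, not necessarily connected, and let $T\to\RP^3$ be a principal $L$-bundle. There are an element $\ell\in L$ with $\ell^2=1$ and a continuous map $t\colon S^3\to T$ over $\RP^3$ such that $t(-v)=\ell\, t(v)$ for all $v$.
\end{lem}

\begin{proof}
Choose a maximal torus $S$ of the identity component $L^\circ$ and a Weyl chamber, and let $N\subset L$ be the stabiliser of this pair under conjugation. Then $N\cap L^\circ=S$ and $N$ meets every component of $L$. So $F=L/N=L^\circ/S$ is the flag manifold of $L^\circ$. It is simply connected, and
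\[
\Lambda=\pi_2(F)=\ker\bigl(\pi_1(S)\to\pi_1(L^\circ)\bigr)
\]
is the coroot lattice. The group $\pi_0(L)=N/S$ acts on $\Lambda$ by permuting the basis of simple coroots.

We first reduce $T$ to $N$. The only obstruction is the primary obstruction to a section of the associated $F$-bundle, which lies in $H^3(\RP^3,\Lambda)$, with twisted coefficients \cite[Part~III]{Ste51}. It is pulled back from $H^3(BL,\Lambda)$. The group $H^3(BL,\Lambda\otimes\Q)$ injects into $H^3(BL^\circ,\Q)\otimes\Lambda=0$, so the obstruction is torsion. On the other hand, $\Lambda$ is a permutation module for $\pi_1(\RP^3)=\Z/2$. Hence $H^3(\RP^3,\Lambda)$ is a direct sum of copies of $H^3(\RP^3,\Z)=\Z$ and $H^3(S^3,\Z)=\Z$, and is torsion-free. The obstruction therefore vanishes, and we may assume that $L=N$.

Now the Lie algebra $\mathfrak s$ of $L$ is abelian, and the adjoint bundle of $T$ is flat. Give $T$ a smooth structure and a connection. The curvature is a closed $2$-form with values in the adjoint bundle. It is exact, because
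\[
H^2(\RP^3,\mathfrak s)=H^2(S^3,\mathfrak s)^{\Z/2}=0 .
\]
Adding a $1$-form $a$ to the connection adds $da$ to the curvature, so $T$ has a flat connection. Let $t\colon S^3\to T$ be a horizontal lift of the universal covering. The map $v\mapsto t(-v)$ is another horizontal lift, so it equals $\ell t$ for some $\ell\in L$. Necessarily $\ell^2=1$.
\end{proof}

\begin{cor}\label{lift}
Let $T$ be a compact Hausdorff space with a continuous action of $\Gamma_r$, and let $\tau\colon T\to S^3$ be a continuous surjection whose fibres are free $\Un(r)$-orbits and which satisfies $\tau(cy)=-\tau(y)$. Let $\psi\colon T\to\Sigma$ be a continuous equivariant map to a homogeneous space of $\Gamma_r$. Then there is a continuous map $t\colon S^3\to T$ such that $t(-v)=c\,t(v)$ and $\psi\circ t$ is constant. The value of $\psi\circ t$ is fixed by $c$.
\end{cor}

\begin{proof}
The action of $\Gamma_r$ is free, and compactness gives $T/\Gamma_r=\RP^3$. Let $x\in\Sigma$ have stabiliser $L$. Then $\psi^{-1}(x)$ is a compact free $L$-space with quotient $\RP^3$, hence a principal bundle by Gleason's theorem \cite{Gle50}. Lemma~\ref{flat} gives $\ell\in L$ and $t\colon S^3\to\psi^{-1}(x)$.

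Since $t$ lies over $\RP^3$, we have $\tau\circ t=\pm\mathrm{id}$. This map is odd, so $\ell\notin\Un(r)$. Thus $\ell=uc$ with $u\in\Un(r)$ and $u\bar u=1$. Such a $u$ is symmetric, and its real and imaginary parts commute, so $u=\exp(iM)$ for a real symmetric matrix $M$. For $w=\exp(iM/2)$ we get $wcw^{-1}=w^2c=\ell$. The map $w^{-1}t$ has the required properties. The last assertion follows from the equivariance of $\psi$.
\end{proof}

The next lemma supplies admissible pairs and two ways of modifying them.

\begin{lem}\label{ops}~
\begin{enumerate}[\upshape(i)]
\item Let $X\subset\mathbb P^n_k$ be a smooth projective variety of positive dimension that has a sphere. Its punctured affine cone $U$, with evaluation at the vertex, is an admissible pair.
\item If $(U,\chi)$ and $(U',\chi')$ are admissible, then so is $(U\times_kU',\chi\otimes\chi')$.
\item If $(U,\chi)$ is admissible and $Z\subset U$ is closed of codimension $\geqslant2$, then $\OO(U\setminus Z)=\OO(U)$, and $(U\setminus Z,\chi)$ is admissible.
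\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $\OO(U)=\bigoplus_{d\geqslant0}H^0(X,\OO(d))$, and the character is the projection to degree $0$. For a sphere $s$ in $X$, let $T$ be the space of pairs $(v,y)$, where $v\in S^3$ and $y\in\CC^{n+1}$ is a unit vector on the line $s(v)$. Let $\Un(1)$ act on $y$, and put $c(v,y)=(-v,\bar y)$. Corollary~\ref{lift}, with $\Sigma$ a point, gives a sphere $\tilde s$ in $U$. For real $\lambda>0$, the map $\lambda\tilde s$ is again a sphere. Homogeneous functions of positive degree tend to $0$ uniformly on it as $\lambda\to0$.

(ii) We have $\OO(U\times_kU')=\OO(U)\otimes_k\OO(U')$. If $s$ and $s'$ are spheres in $U$ and $U'$, then $(s,s')$ is a sphere in the product, and the claim follows.

(iii) The equality holds because $U$ is normal. Stratify $Z$ by smooth locally closed $k$-subschemes. The strata define finitely many submanifolds of real codimension $\geqslant4$ in the total space of the smooth bundle \eqref{borel} for $U$. By smooth approximation and Thom transversality, every continuous section is a uniform limit of smooth sections transverse to these submanifolds. The base has dimension $3$, so such sections miss them.
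\end{proof}

We turn to the closed orbit. The following is essentially a result of Magid \cite{Mag87}, and we include a proof.

\begin{lem}\label{orbit}
Let $G=\GL_r$ act rationally on a $k$-algebra $B$, and let $\chi\colon B^G\to k$ be a $k$-algebra homomorphism. There is a $G$-stable ideal $I\subset B$ containing $\ker\chi$ such that $Y=\Spec(B/I)$ is a smooth $k$-variety and $G(\CC)$ acts transitively on $Y(\CC)$.
\end{lem}

\begin{proof}
Let $\rho\colon B\to B^G$ be the Reynolds operator, and put
\[
I=\{f\in B:\chi(\rho(fh))=0\text{ for all }h\in B\}.
\]
This is a proper $G$-stable ideal containing $\ker\chi$. If $J$ is another such ideal, then $\rho(J)\subset J\cap B^G=\ker\chi$, so $J\subset I$. The formation of $I$, and this argument, commute with extension of the ground field. Hence, for every field $\Omega\supset k$, the algebra $C=(B/I)\otimes_k\Omega$ has no $G$-stable ideals other than $0$ and $C$.

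Choose an algebraically closed $\Omega$ for which $Y(\Omega)\neq\emptyset$. The orbit map of an $\Omega$-point gives an equivariant homomorphism $C\to\Omega[G]$, which must be injective. So $C$ is a domain, and $\Frac C\subset\Omega(G)$ is finitely generated over $\Omega$. Choose a finitely generated $G$-stable subalgebra $C_1\subset C$ with the same fraction field.

For every finitely generated $G$-stable algebra $C'$ between $C_1$ and $C$, the image of $G$ in $\Spec C'$ is a dense open orbit $G/H$. Here $H$ is independent of $C'$, since $\Omega(G)^H=\Frac C$. The ideal of the complement of $G/H$ in $\Spec C_1$ is nonzero and $G$-stable. It therefore generates the unit ideal in $C$, and so in every sufficiently large $C'$. For such $C'$, we obtain a morphism $\Spec C'\to G/H$ of which the open orbit is a section. The open orbit is then closed, so $\Spec C'=G/H$. It follows that $\Spec C=G/H$. Finite type, smoothness, geometric integrality and the surjectivity of $G\times Y\to Y\times Y$ all descend from $\Omega$ to $k$.
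\end{proof}

We recall the theorem of Kempf and Ness in the form that we need.

\begin{prop}[\cite{KN79}]\label{KN}
Let $\GL_r(\CC)$ act algebraically on a finite-dimensional complex vector space with a $\Un(r)$-invariant hermitian norm. Let
\[
\mathcal K=\{x:\|x\|\leqslant\|gx\|\text{ for all }g\in\GL_r(\CC)\}
\]
be the closed cone of minimal vectors. An orbit meets $\mathcal K$ if and only if it is closed, and in that case it meets $\mathcal K$ in a single $\Un(r)$-orbit.
\end{prop}

\begin{proof}[Proof of Frame Lemma~\ref{frame}]
The variety $P$ is smooth, and it is quasi-affine because it is affine over $U$. The group $G=\GL_r$ acts rationally on $B=\OO(P)$, with $B^G=\OO(U)$. Let $I$ and $Y$ be as in Lemma~\ref{orbit}. Every point $x\in Y(\R)$ defines a homomorphism $B\to\R$, $f\mapsto f(x)$, that extends $\chi$.

\emph{Step 1: finite-dimensional models.} For a finite-dimensional $G$-stable subspace $W\subset B$, let $V=\Spec(\mathrm{Sym}\,W)$ be the dual representation, and let $\varphi\colon P\to V$ be the evident equivariant morphism. Call $W$ \emph{large} if both
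\[
Y\to V\qquad\text{and}\qquad(\pi,\varphi)\colon P\to U\times_kV
\]
are closed immersions. Every finite subset of $B$ lies in a large $W$. Indeed, $B/I$ is finitely generated, and $U$ is covered by finitely many affine opens $U_f$ with $f\in\OO(U)$, over which $P$ is the spectrum of the finitely generated algebra $B[1/f]$. It suffices that $W$ contain lifts of generators of $B/I$ and numerators of generators of each $B[1/f]$.

For large $W$, let $Y_W\subset Y(\R)$ be the set of points $x$ such that every neighbourhood of $x$ in $V(\CC)$ contains $\varphi(s'(S^3))$ for some sphere $s'$ in $P$. In Steps 2 and 3 we fix $W$ and show that $Y_W\neq\emptyset$.

\emph{Step 2: minimal vectors.} Choose a $\Un(r)$-invariant hermitian norm $\|\cdot\|_0$ on $V(\CC)$, and put $\|x\|^2=\|x\|_0^2+\|\bar x\|_0^2$. This hermitian norm is $\Gamma_r$-invariant, so the cone $\mathcal K$ of Proposition~\ref{KN} is $\Gamma_r$-stable. Since $Y(\CC)$ is a closed orbit stable under $c$, the set
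\[
\Sigma=\mathcal K\cap Y(\CC)
\]
is a single $\Gamma_r$-orbit. In particular, it is a compact submanifold of $V(\CC)$.

Let $p=(p_1,\dots,p_m)$ be homogeneous generators of positive degree of $k[V]^G$, and put $q_j=p_j\circ\varphi\in B^G=\OO(U)$. On $Y$, the map $p$ takes the constant value $a=(\chi(q_1),\dots,\chi(q_m))$. Invariants separate closed orbits, so
\[
\mathcal K\cap p^{-1}(a)=\Sigma\qquad\text{and}\qquad\mathcal K\cap p^{-1}(0)=\{0\}.
\]
The second equality, the compactness of the unit sphere of $\mathcal K$, and homogeneity show that $p|_{\mathcal K}$ is proper. Hence, for every $\delta>0$, there is an $\varepsilon>0$ such that
\begin{equation}\label{near}
x\in\mathcal K\ \text{ and }\ \max_j|p_j(x)-a_j|<\varepsilon\quad\Longrightarrow\quad\mathrm{dist}(x,\Sigma)<\delta.
\end{equation}
We take $\delta$ so small that the nearest-point projection $\nu$ onto $\Sigma$ is well defined and continuous on the $\delta$-neighbourhood of $\Sigma$. The map $\nu$ is $\Gamma_r$-equivariant.

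\emph{Step 3: lifting a sphere.} By admissibility, there is a sphere $s$ in $U$ with $|q_j\circ s-a_j|<\varepsilon$ for all $j$. Put
\[
T=\{(v,y)\in S^3\times P(\CC):\pi(y)=s(v),\ \varphi(y)\in\mathcal K\}.
\]
Let $\Un(r)$ act on $y$, and put $c(v,y)=(-v,\bar y)$. Since $W$ is large, $\varphi$ maps every fibre of $\pi$ bijectively onto a closed orbit. By Proposition~\ref{KN}, the projection $T\to S^3$ is therefore surjective, and its fibres are free $\Un(r)$-orbits. Moreover, $(v,y)\mapsto(v,\varphi(y))$ embeds $T$ as a closed subset of $S^3\times V(\CC)$. By \eqref{near}, every such $\varphi(y)$ lies within $\delta$ of $\Sigma$. So $T$ is compact, and we have a continuous equivariant map
\[
\psi\colon T\to\Sigma,\qquad(v,y)\mapsto\nu(\varphi(y)).
\]

Apply Corollary~\ref{lift}. The second component of the resulting map $t$ is a sphere $s'$ in $P$. The constant value $x_\delta$ of $\psi\circ t$ is fixed by $c$, so it lies in $\Sigma\cap Y(\R)$, and
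\[
\|\varphi(s'(v))-x_\delta\|<\delta\qquad\text{for all }v\in S^3 .
\]
The set $\Sigma\cap Y(\R)$ is compact, so the points $x_\delta$ have an accumulation point as $\delta\to0$. This point belongs to $Y_W$.

\emph{Step 4: varying $W$.} A translate of a sphere by an element of $G(\R)$ is a sphere, so $Y_W$ is $G(\R)$-stable. Also, $Y_{W'}\subset Y_W$ whenever $W\subset W'$. The orbit maps $G_\R\to Y_\R$ are smooth, so the $G(\R)$-orbits in $Y(\R)$ are open. There are finitely many of them, because $Y(\R)$ has finitely many connected components. As the large subspaces form a directed set, some orbit is contained in every $Y_W$.

Since $k$ is real closed, $Y(k)$ is dense in $Y(\R)$ by the Tarski--Seidenberg principle. So this open orbit contains a point $x\in Y(k)$. Put $\chi'(f)=f(x)$ for $f\in B$. Then $\chi'$ extends $\chi$. Every finite subset of $B$ lies in a large $W$, and $x\in Y_W$, so $(P,\chi')$ is admissible.
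\end{proof}

\section{The answer to Question~\ref{q} in weak dimension two.}\label{s3}

In this section we construct the ring $A$ and prove Theorems~\ref{main}, \ref{split} and~\ref{LN}. The construction itself is Theorem~\ref{tower}. We start with standard facts about the class of rings involved.

\begin{lem}\label{wdim}
A local domain $R$ is coherent of weak dimension $\leqslant2$ if and only if the kernel of every homomorphism between finite free $R$-modules is finite free. Such an $R$ is regular, and is a GCD domain. Its henselisation and strict henselisation are again coherent local domains of weak dimension $\leqslant2$.
\end{lem}

\begin{proof}
A ring is coherent if and only if all these kernels are finitely generated, in which case they are finitely presented. They are the second syzygies of the finitely presented modules, so the weak dimension is $\leqslant2$ if and only if they are flat. Finitely presented flat modules over a local ring are free. This proves the equivalence, and also regularity. For nonzero $a,b\in R$, the ideal $aR\cap bR$ is isomorphic to the kernel of $(a,b)\colon R^2\to R$, so it is principal. Thus $R$ is a GCD domain, and in particular it is normal.

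The henselisation and the strict henselisation are then normal local rings, hence domains. By the local structure of étale algebras, they are filtered colimits, along flat maps, of localisations of finite free $R$-algebras. Coherence is preserved by each of these operations \cite{Gla89}. Finally, weak dimension does not increase under weakly étale extensions \cite[Tag~092E]{Stacks}.
\end{proof}

\begin{thm}\label{tower}
There are a countable $k$-algebra $B$ and a $k$-algebra homomorphism $\chi\colon B\to k$ such that
\begin{enumerate}[\upshape(i)]
\item the kernel of every homomorphism between finite free $B$-modules is finite free,
\item $B$ is a unique factorisation domain, and
\item $k(X)$ embeds over $k$ into $\Frac B$ for every smooth $k$-variety $X$ that has a sphere.
\end{enumerate}
\end{thm}

\begin{proof}
Starting from the admissible pair $(U_0,\chi_0)=(\Spec k,\mathrm{id})$, we construct admissible pairs $(U_n,\chi_n)$ and morphisms $U_{n+1}\to U_n$ such that $\chi_{n+1}$ extends $\chi_n$. Each step is of one of the following two kinds.
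\begin{itemize}
\item[$\circ$] Given a smooth projective variety $X$ of positive dimension that has a sphere, let $U_{n+1}$ be the product of $U_n$ with a punctured cone over $X$. The character comes from Lemma~\ref{ops}(i) and (ii).
\item[$\circ$] Given a nonzero reflexive coherent sheaf $\mathscr M$ on $U_n$, remove the locus where $\mathscr M$ is not locally free, which has codimension $\geqslant2$. Let $U_{n+1}$ be the frame bundle of $\mathscr M$ over the remaining open. The character comes from Lemma~\ref{ops}(iii) and Frame Lemma~\ref{frame}.
\end{itemize}
In both cases, $U_{n+1}\to U_n$ is smooth, its nonempty fibres are geometrically integral, and the complement of its image has codimension $\geqslant2$. So reflexive sheaves pull back to reflexive sheaves, prime divisors pull back to prime divisors, and $\OO(U_n)\to\OO(U_{n+1})$ is injective.

Since $k$ is countable, there are only countably many $k$-varieties up to isomorphism, and countably many coherent sheaves on each. By a diagonal enumeration, we may arrange that every $X$ as above is used, and that every reflexive coherent sheaf on every $U_n$ becomes free on some $U_m$. Let $B=\bigcup_n\OO(U_n)$, and let $\chi$ be the union of the $\chi_n$.

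(i) A homomorphism $B^a\to B^b$ comes from a homomorphism $\OO_{U_n}^a\to\OO_{U_n}^b$ for some $n$. The kernel of the latter is reflexive, so it becomes free on some $U_m$. By flatness, we obtain compatible exact sequences
\[
0\to\OO_{U_l}^{\,r}\to\OO_{U_l}^{\,a}\to\OO_{U_l}^{\,b}\qquad\text{for all }l\geqslant m .
\]
They stay exact on taking global sections and passing to the union. So the kernel over $B$ is $B^r$.

(ii) Let $f\in\OO(U_n)$ be nonzero, with divisor $\sum e_jD_j$. After increasing $n$, we may assume that every line bundle $\OO(-D_j)$ is trivial, so that $D_j$ is the divisor of some $f_j\in\OO(U_n)$. Then $f$ is the product of $\prod f_j^{e_j}$ and a unit. For $l\geqslant n$, the divisor of $f_j$ on $U_l$ is prime. So $f_j\OO(U_l)$ is the ideal of functions vanishing on that divisor, which is a prime ideal. Hence $f_j$ is a prime element of $B$. Every nonzero element of $B$ is thus a unit times a product of prime elements.

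(iii) We may assume that $\dim X>0$. By Hironaka's theorem, $X$ is open in a smooth projective variety, which then also has a sphere. Some $U_n$ dominates this variety, and $k(U_n)=\Frac\OO(U_n)$ because $U_n$ is quasi-affine.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $A$ be the localisation at $\ker\chi$ of the ring $B$ of Theorem~\ref{tower}. It is a countable local unique factorisation domain with residue field $k$. Clearing denominators shows that every matrix over $A$ has a finite free kernel. By Lemma~\ref{wdim}, $A$ is coherent and regular, of weak dimension $\leqslant2$.

Part (ii) is Theorem~\ref{tower}(iii). Applied to the quadric $x_0^2+\dots+x_4^2=0$, it shows that $-1$ is a sum of four squares in $K$. A valuation ring with real residue field has real fraction field, so $A$ is not a valuation ring. Its weak dimension is therefore exactly $2$, which proves (i).

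For (iii), let $E$ be a $G$-torsor over $k$. The space $E(\CC)\cong G(\CC)$ is connected and simply connected, and its $\pi_2$ vanishes, as it does for every Lie group. So the bundle \eqref{borel} for $E$ has a $2$-connected fibre and a $3$-dimensional base, and hence has a section. Thus $E$ has a sphere, and $E(K)\neq\emptyset$ by (ii).
\end{proof}

Several other theorems on noetherian regular local $\Q$-algebras fail over the same ring. For (i) below, compare Panin \cite{Pan09}.

\begin{cor}
Let $A$ and $K$ be as in Theorem~\ref{main}.
\begin{enumerate}[\upshape(i)]
\item The form $\langle1,1,1,1,1\rangle$ is isotropic over $K$, but has no unimodular isotropic vector over $A$.
\item The maps $W(A)\to W(K)$ and $H^3_{\textup{\'et}}(A,\Z/2)\to H^3_{\textup{\'et}}(K,\Z/2)$ are not injective.
\end{enumerate}
\end{cor}

\begin{proof}
The form in (i) is isotropic over $K$ by Theorem~\ref{main}(ii), and it is anisotropic over the residue field. Hence the Pfister form $8\langle1\rangle$ is hyperbolic over $K$, and the symbol $(-1)^3$ vanishes there. Both are nonzero over the residue field $k$, and so over $A$.
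\end{proof}

The positive half of Theorem~\ref{split} rests on the following proposition. It includes the coherent version of the theorem of Auslander and Goldman on the injectivity of Brauer groups.

\begin{prop}\label{ab}
Let $R$ be a coherent regular local domain with fraction field $F$.
\begin{enumerate}[\upshape(i)]
\item An Azumaya $R$-algebra that is split over $F$ is split.
\item Let $G$ be a split reductive $R$-group, and let $G^{\mathrm{sc}}$ be the simply connected cover of its derived group. Every generically trivial $G$-torsor is induced from a $G^{\mathrm{sc}}$-torsor.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Suppose that $D\otimes_RF=M_n(F)$, and let $M=Dv$ for some nonzero $v\in F^n$. This is a finitely generated $R$-submodule of $F^n$ of rank $n$, so it is finitely presented. By coherence, $M$ has a resolution by finite free $D$-modules. By regularity, some syzygy is projective over $R$, and hence over $D$, because $D$ is separable. Collecting the even and the odd terms, we find finite projective $D$-modules $P$ and $Q$ with
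\[
\mathrm{rk}_RP-\mathrm{rk}_RQ=n .
\]
Let $\m$ be the maximal ideal of $R$. The algebra $D/\m D$ is simple, so there is a surjection $P/\m P\to Q/\m Q$. It lifts to a surjection $P\to Q$ of $D$-modules, whose kernel $P'$ is free of rank $n$ over $R$. The map $D\to\End_R(P')$ is bijective modulo $\m$, hence bijective.

(ii) Embed the finite diagonalisable group $\mu=\ker(G^{\mathrm{sc}}\times\rad(G)\to G)$ into a split torus $Z$, and put $\tilde G=(G^{\mathrm{sc}}\times\rad(G)\times Z)/\mu$. This is a split reductive group and a central extension of $G$ by $Z$. It contains $G^{\mathrm{sc}}$ as a normal subgroup, and the quotient is a split torus.

Let $E$ be a generically trivial $G$-torsor, with coboundary $\partial E\in H^2(R,Z)$. Every character $\lambda$ of $Z$ extends to a dominant weight of $\tilde G$. The corresponding Weyl module is a nonzero finite free representation $V$ on which $Z$ acts through $\lambda$. The class $\lambda_*\partial E\in H^2(R,\mathbb G_m)$ is represented by the twist of $\End(V)$ by $E$, so it vanishes by (i). Hence $\partial E=0$, and $E$ lifts to a $\tilde G$-torsor. Torsors under split tori over $R$ are trivial, so this lift reduces to $G^{\mathrm{sc}}$.
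\end{proof}

\begin{proof}[Proof of Theorem~\ref{split}]
If (c) holds, then $G^{\mathrm{sc}}$ is a product of groups $\mathrm{SL}_n$ and $\mathrm{Sp}_{2n}$, which have no nontrivial torsors over local rings. So (a) follows from Proposition~\ref{ab}(ii). Clearly (a) implies (b).

Suppose that (c) fails. Then the Dynkin diagram of $G$ has a subdiagram of type $G_2$, $B_3$ or $D_4$. Let $P\subset G_k$ be a parabolic subgroup whose Levi subgroup $L$ has this diagram. The group $L^{\mathrm{sc}}$ is the split form of $G_2$, $\mathrm{Spin}_7$ or $\mathrm{Spin}_8$. The action of $G_2$ on the split octonions gives homomorphisms
\[
G_2\to\mathrm{Spin}_7\to\mathrm{Spin}_8 .
\]
Let $\xi\in H^1(k,L^{\mathrm{sc}})$ be the image of the class of the octonion division algebra. The norm form of this algebra is definite, so the twist of $L^{\mathrm{ad}}$ by $\xi$ is anisotropic. Thus $\xi$ has nontrivial image in $H^1(k,L^{\mathrm{ad}})$, and hence in $H^1(k,L)$.

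The map $H^1(k,L)\to H^1(k,P)$ is injective, since $L$ is a retract of $P$. The map $H^1(k,P)\to H^1(k,G)$ has trivial kernel, since $G(k)\to(G/P)(k)$ is surjective \cite[4.13]{BT65}. So $\xi$ induces a nontrivial $G$-torsor over $k$, which remains nontrivial over $A$. It is trivial over $K$ by Theorem~\ref{main}(iii), so (b) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{LN}]
Theorem~\ref{main} gives (a)$\Rightarrow$(b)$\Rightarrow$(c). Let $R$ be a ring as in (c). By Lemma~\ref{wdim}, we may assume that $R$ is henselian. Then $R'=R\otimes_kk(i)$ is its strict henselisation, and Lemma~\ref{wdim} applies to $R'$ as well.

Embed $X$ into $\mathbb P^n_k$, and write the given point as $(a_0:\dots:a_n)$, where the $a_j\in R$ have greatest common divisor $1$. It defines a $k$-morphism $U\to X$, where $U\subset\Spec R$ is the union of the principal opens defined by the $a_j$. We have $\OO(U)=R$. Indeed, the reduced denominator of an element of $\OO(U)$ divides a power of every $a_j$, so it is a unit. For $U'=U\otimes_kk(i)$, it follows that $\OO(U')=R'$.

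A vector bundle on $U'$ extends to a finitely presented $R'$-module. The dual of this module is the kernel of a matrix, so it is free. Hence all vector bundles on $U'$ are trivial. In particular, the global sections of an Azumaya algebra on $U'$ form a finite free $R'$-algebra $D$. The determinant of $D\otimes D^{\mathrm{op}}\to\End_{R'}(D)$ is invertible on $U'$, hence in $R'$. So $D$ is an Azumaya algebra, and it is split because $R'$ is strictly henselian.

By Gabber's theorem \cite{dJ}, every torsion class in $H^2(-,\mathbb G_m)$ of a quasi-compact separated scheme with an ample line bundle comes from an Azumaya algebra. Thus $H^2(U',\mathbb G_m)$ is torsion-free. As $\mathrm{Pic}(U')=0$ and $R'^\times$ is divisible, the Kummer sequence gives
\[
H^1(U',\Z/N)=H^2(U',\Z/N)=0\qquad\text{for all }N\geqslant1 .
\]
Since $U'$ is connected, the Hochschild--Serre spectral sequence shows that $H^3(k,M)\to H^3(U,M)$ is injective for every finite Galois module $M$. This map factors through $H^3(X,M)$, so
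\begin{equation}\label{inj}
H^3(k,M)\to H^3(X,M)\quad\text{is injective.}
\end{equation}

Now consider the fibration $\mathcal X=(S^\infty\times X(\CC))/(\Z/2)\to\RP^\infty$. Étale cohomology with finite coefficients is unchanged by the base change from $k$ to $\R$, and the comparison theorem \cite{Cox79} identifies \eqref{inj} with the pullback $H^3(\RP^\infty,M)\to H^3(\mathcal X,M)$. The fibre $X(\CC)$ is simply connected, so the primary obstruction to a section is a class
\[
\theta\in H^3(\RP^\infty,\Pi),\qquad\Pi=\pi_2(X(\CC))=H_2(X(\CC),\Z).
\]
Its pullback to $\mathcal X$ vanishes, because the fibration has a tautological section over $\mathcal X$. By \eqref{inj}, the image of $\theta$ in $H^3(\Z/2,\Pi/N\Pi)$ is zero for every $N$. Since $\Pi$ is finitely generated, $H^3(\Z/2,\Pi)=\varprojlim_NH^3(\Z/2,\Pi/N\Pi)$, and so $\theta=0$. The fibration therefore has a section over the $3$-skeleton $\RP^3$, which is a sphere in $X$.
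\end{proof}

\end{document}
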